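\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zb}{\bar z}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nb}{\overline{\nabla}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Willmore $2$-spheres in $S^n$]{A short proof of the classification of Willmore $2$-spheres in $S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
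Ma, Pedit and Wang proved that a Willmore $2$-sphere in $S^n$ is either the projection of a normal-horizontal twistor curve, or arises from a minimal surface in $\R^n$ by finitely many adjoint transforms. We give a short, self-contained proof. Uhlenbeck's finiteness argument bounds the powers of an operator attached to the conformal Gauss map. This bound is a local property and survives adjoint transforms, so the singularities of the transforms play no role. It forces two $2\times2$ matrices to be nilpotent. The first selects an adjoint transform, and the second shows that this transform raises the isotropy order. We also show that the final minimal surface is the real part of a rational null curve.
\end{abstract}
\maketitle

\noindent{\bf MSC(2020)}: 53A31, 53A10, 53C43, 53C28

\tableofcontents

\section{Introduction}

Variational problems for surfaces often become rigid when the surface is a sphere. A sphere of constant mean curvature in $\R^3$ is round (Hopf \cite{Hopf}), a minimal sphere in $S^3$ is an equator (Almgren \cite{Al}), and minimal spheres in $S^n$ are projections of horizontal twistor curves (Calabi \cite{Calabi}).

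In M\"obius geometry the corresponding question concerns Willmore surfaces, that is, critical points of
\[\int_M(|\vec H|^2-K+1)\,\dd M .\]
Bryant \cite{Bryant} determined the Willmore spheres in $S^3$. The case of $S^4$ is due to Ejiri \cite{Ejiri}, Musso \cite{Musso} and Montiel \cite{Montiel}; see also \cite{BFLPP}. Ma, Wang and Wang \cite{MWW} treated $S^5$, where spheres without a dual surface first occur. Ma, Pedit and Wang then settled all codimensions. Our purpose is to give a short proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MPW}}]\label{thm-main}
For every Willmore immersion $y:S^2\to S^n$, one of the following holds.
\begin{enumerate}
\item $y$ is totally isotropic. Up to a M\"obius transformation, it lies in a great sphere $S^{2\tilde n}\subset S^n$ and is the projection of a normal-horizontal twistor curve $S^2\to\mathcal TS^{2\tilde n}$.
\item A stereographic projection takes $y$ to a minimal surface in $\R^n$ whose ends are embedded and planar.
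\item There are integers $0\le k<m$ such that $y$ is strictly $k$-isotropic and is obtained by $m-k$ successive adjoint transforms from a strictly $m$-isotropic branched minimal surface in $\R^n$.
\end{enumerate}
\end{theorem}

Here $y$ is \emph{$k$-isotropic} if $\la\partial_z^jy,\partial_z^jy\ra\equiv0$ for $1\le j\le k+1$, where $z$ is a conformal coordinate. It is \emph{strictly} $k$-isotropic if $k$ is the largest such integer, and \emph{totally isotropic} if there is no largest one. Adjoint transforms are defined in Section~\ref{ss-adj} and the twistor notions in Section~\ref{sec-tw}.

As in \cite{MPW}, the intermediate surfaces in case (3) are immersions of open dense subsets of $S^2$. We show in addition that the minimal surface is the real part of a rational null curve, so it has finitely many ends and branch points.

\subsection{The adjoint sequence and bounded powers}

The plan for cases (2) and (3) goes back to Ma's thesis \cite{ma0}. One looks for adjoint transforms
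\[y=y^k\to y^{k+1}\to\cdots\to y^m\to\{\text{point}\},\]
each raising the isotropy order by one. The first transform is found from the vanishing of holomorphic differentials on $S^2$. It may be singular, however, so the same argument cannot be applied to it. In \cite{MPW} this obstacle is overcome by constructing two harmonic sequences, removing the singularities of a series of differentials, and comparing two moving frames in a double induction.

We instead extract from the sphere a single \emph{local} property which adjoint transforms inherit. Split $\partial_z=\nabla+A$ into its diagonal and off-diagonal parts with respect to the conformal Gauss map. The property is that the degree in $t$ of $(\nabla+tA)^j$ is bounded independently of $j$. The proof then has four steps.
\begin{enumerate}
\item[(A)] The conformal Gauss map of a Willmore sphere has bounded powers.
\item[(B)] An adjoint transform conjugates $\nabla+tA$ by a Laurent polynomial in $t$, so it preserves bounded powers.
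\item[(C)] Bounded powers make a $2\times2$ matrix nilpotent. Unless the surface is totally isotropic, the image of this matrix determines an adjoint transform.
\item[(D)] Bounded powers make a second $2\times2$ matrix nilpotent. Its trace and determinant show that the transform is constant or has larger isotropy order.
\end{enumerate}

No harmonic sequence or vanishing theorem for differentials is needed, and neither S-Willmore surfaces nor non-full surfaces require a separate treatment. From the theory of Willmore surfaces we assume only the two classical facts in Theorem~\ref{thm-classical}. No result of \cite{MPW} is used.

\subsection{Related work}

\begin{remark}
Step (A) is Uhlenbeck's argument for the finiteness of the uniton number \cite[Theorem 11.5]{Uh}; for non-compact targets see Dorfmeister and Wang \cite{DW}. We reproduce it in full. The formulation by bounded powers is due to Aleman, Pacheco and Wood \cite{APW}. They also deduced from it the nilpotency of the first return map of Burstall and Wood \cite{BW}, and Pacheco and Wood \cite{PW} extended this to other cycles in diagrams. Steps (C) and (D) apply that idea to Willmore surfaces.
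\end{remark}

\begin{remark}
The harmonic map spanned by a Willmore surface and an adjoint transform comes from H\'elein \cite{Helein} and Ma \cite{ma2}. The duality statement in step (B) is Ma's theorem, which we reprove, and the conjugation in that step is of the kind used in \cite{Uh} to add a uniton. Wang classified the loop group potentials of Willmore spheres \cite{Wang1}. He also observed that, for totally isotropic spheres, the harmonic map of H\'elein and Ma has finite uniton type despite its singularities \cite{Wang2}. Terminating sequences of Willmore surfaces in $S^4$ were studied by Leschke and Pedit \cite{LP}. The contribution of the present paper is to run the induction on bounded powers, through steps (B)--(D).
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec-pre} fixes the notation. Steps (A) and (B) occupy Section~\ref{sec-bp}, and step (C) is Section~\ref{sec-ret}. Section~\ref{sec-tw} settles the totally isotropic case. Section~\ref{sec-class} states the result in the remaining case, and Section~\ref{sec-seq} carries out step (D) and completes the proof.

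\section{Willmore surfaces and their adjoint transforms}\label{sec-pre}

\subsection{The light cone model and the field of coefficients}

We identify $S^n$ with the projectivized light cone of $\R^{n+2}_1$ by $y\mapsto[(1,y)]$, so that M\"obius transformations are induced by Lorentz transformations. The inner product $\la\,,\ra$ is extended complex bilinearly. The domain $S^2$ carries the conformal structure induced by the given immersion and is identified with $\C\cup\{\infty\}$, with coordinate $z$.

Let $\K$ be the quotient field of the ring of complex-valued real analytic functions on $S^2$. An element of $\K$ is a function on an open dense subset of $S^2$, and it is zero as soon as it vanishes on a nonempty open set. The field $\K$ contains $z$ and is closed under conjugation. It is also closed under $\partial=\partial_z$ and $\bar\partial=\partial_{\zb}$, since these vector fields extend analytically to $\infty$.

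Unless points of $S^2$ are mentioned, all linear algebra takes place in $\E=\K^{n+2}$, over $\K$. In particular we may divide by any nonzero function.

Let $W\subset\E$ be a nondegenerate subspace which is real, that is, invariant under conjugation. Write
\[\partial=\nabla+A,\qquad\bar\partial=\nb+\bar A,\]
where $\nabla$ preserves $W$ and $W^\perp$, and $A$ interchanges them. Then $\nabla$ is a metric connection, and $A$ is $\K$-linear and skew. From $[\bar\partial,\partial]=0$ we get
\begin{equation}\label{eq-curv}
[\nb,\nabla]=[A,\bar A],\qquad[\nb+t^{-1}\bar A,\nabla+tA]=(t-t^{-1})[\nb,A]\quad(t\in\C^*).
\end{equation}
We call $W$ \emph{harmonic} if $[\nb,A]=0$. This is the harmonic map equation for the corresponding map into a Grassmannian.

\subsection{The conformal Gauss map}

By a \emph{surface} $y=[Y]$ we mean a real vector $Y\in\E$, up to a nonzero real factor in $\K$, with
\[\la Y,Y\ra=\la Y_z,Y_z\ra=0\ne\la Y_z,Y_{\zb}\ra.\]
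It is a conformal immersion of an open dense subset of $S^2$ into $S^n$. Its \emph{conformal Gauss map} is the four-dimensional Lorentzian subspace
\[V=\Span\{Y,Y_z,Y_{\zb},Y_{z\zb}\}.\]

\begin{theorem}[\cite{Bryant,Ejiri}]\label{thm-classical}\
\begin{enumerate}
\item A conformal immersion of a Riemann surface into $S^n$ is Willmore if and only if its conformal Gauss map is harmonic.
\item A Willmore immersion is real analytic in conformal coordinates.
\end{enumerate}
\end{theorem}

So a Willmore immersion of $S^2$ is a surface in the above sense, with $Y=(1,y)$, and its $V$ is a real analytic subbundle over all of $S^2$.

Whenever a surface $y$ is given, $\nabla$ and $A$ refer to $W=V$. The plane $L=\Span\{Y,Y_{\zb}\}$ is its own orthogonal complement in $V$. We have
\begin{equation}\label{eq-L}
AL=0,\qquad AV^\perp\subset L,\qquad\nb L\subset L,\qquad\nabla:L\to V/L\ \text{ is a $\K$-linear isomorphism}.
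\end{equation}
Indeed, the first and last statements hold because $\partial$ maps $Y,Y_{\zb}$ to $Y_z,Y_{z\zb}$. The second follows from the first because $A$ is skew. The third holds because $Y_{\zb\zb}\perp L$.

\subsection{Adjoint transforms}\label{ss-adj}

Let $y=[Y]$ be a surface, and let $\hat Y\in V$ be real and null with $\la Y,\hat Y\ra=-1$. Put $\HH=\Span\{Y,\hat Y\}$. Write $\partial=D+B$ for the splitting defined by $W=\HH$, and set
\[F=BY=Y_z+\la Y_z,\hat Y\ra Y,\qquad\hat F=B\hat Y.\]
Then $V=\K F\oplus\HH\oplus\K\bar F$ and $\la F,F\ra=0$. Since $D$ is metric, it preserves the two null lines of $\HH$, and since $B$ is skew,
\begin{equation}\label{eq-H}
DY\in\K Y,\qquad D\hat Y\in\K\hat Y,\qquad B\xi=\la\xi,\hat F\ra Y+\la\xi,F\ra\hat Y\quad(\xi\in\HH^\perp).
\end{equation}

\begin{definition}[\cite{ma2}]
The map $\hat y=[\hat Y]$ is an \emph{adjoint transform} of $y$ if
\[\la F,\hat F\ra=0\quad\text{(co-touching)},\qquad\la\hat F,\hat F\ra=0\quad\text{(conformality)}.\]
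\end{definition}

In the notation of \cite{ma2,MPW} one has $\hat F=\rho F+\theta\bar F+2\eta$, and these conditions read $\theta=\la\eta,\eta\ra=0$. The co-touching condition alone gives
\begin{equation}\label{eq-Fhat}
\hat F=\rho F+A\hat Y\quad\text{for some }\rho\in\K.
\end{equation}
If $\hat F=0$, then $\hat y$ is constant. Otherwise $\la\hat Y_z,\hat Y_{\zb}\ra=\la\hat F,\overline{\hat F}\ra\ne0$, since $\HH^\perp$ is spacelike. So a nonconstant adjoint transform is a surface.

\subsection{The isotropy order}

Let $\delta$ be one of the metric connections $\partial,\nabla,D$. For $u,v\in\E$ put
\[o_\delta(u,v)=\min\{j\ge0:\la\delta^ju,v\ra\ne0\},\qquad\min\emptyset=\infty.\]
The Leibniz rule and induction on $i+j$ give, for $f\in\K$,
\begin{equation}\label{eq-ord}
\la\delta^i(fu),\delta^jv\ra=(-1)^jf\la\delta^{i+j}u,v\ra\qquad\text{whenever }i+j\le o_\delta(u,v).
\end{equation}
Hence $o_\delta$ is symmetric and unchanged by rescaling $u$ or $v$, and $o_\delta(u,u)$ is even or infinite.

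The \emph{isotropy order} $k\in\{0,1,\dots,\infty\}$ of a surface is defined by
\[o_\partial(Y,Y)=2k+4.\]
By \eqref{eq-ord}, $k<\infty$ means strictly $k$-isotropic, and $k=\infty$ means totally isotropic. If $k<\infty$, the Gram matrix of $Y,\partial Y,\dots,\partial^{2k+4}Y$ vanishes above the antidiagonal and has nonzero entries on it. These $2k+5$ vectors are therefore independent, and
\begin{equation}\label{eq-bound}
2k+3\le n.
\end{equation}

\section{Harmonic maps with bounded powers}\label{sec-bp}

\subsection{Bounded powers on the $2$-sphere}

\begin{definition}[cf.\ \cite{APW}]
A real nondegenerate subspace $W$, with splitting $\partial=\nabla+A$, has \emph{bounded powers} if the degrees in $t$ of the operators $(\nabla+tA)^j$, $j\ge0$, are bounded. A surface has bounded powers if its conformal Gauss map does.
\end{definition}

\begin{theorem}[Theorem A, after Uhlenbeck]\label{thm-A}
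A Willmore immersion of $S^2$ has bounded powers.
\end{theorem}

\begin{proof}
For $t\in\C^*$, the operators $\nabla+tA$ and $\nb+t^{-1}\bar A$ define a real analytic metric connection on $S^2\times\C^{n+2}$. It is flat by \eqref{eq-curv}. As $S^2$ is simply connected, there is a parallel frame $\Phi_t$ which equals the identity at $z=0$. It preserves $\la\,,\ra$ and is holomorphic in $t$.

Write $\Phi_t=\sum_{j\in\mathbb Z}\Psi_jt^j$. The $\Psi_j$ are real analytic on $S^2$, and
\begin{equation}\label{eq-Psi}
\nabla\Psi_j=-A\Psi_{j-1},\qquad\nb\Psi_j=-\bar A\Psi_{j+1},\qquad\Psi_j(0)=0\quad(j\ne0).
\end{equation}
Since $[\nb,A]=0$, every $\Psi_j$ solves
\[\nb\nabla\Psi=A\bar A\Psi.\]
This equation has the same form in every holomorphic chart, so it is a linear elliptic system on the compact surface $S^2$. Hence the $\Psi_j$ span a finite-dimensional space of real analytic maps. The nonzero elements of such a space vanish to bounded order at $z=0$.

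On the other hand, \eqref{eq-Psi} and induction on $l$ show that $\Psi_j=O(|z|^l)$ whenever $|j|\ge l$. So $\Psi_j=0$ for large $|j|$. Thus $\Phi_t$ is a Laurent polynomial in $t$, and so is its adjoint $\Phi_t^{-1}$. The theorem follows from $(\nabla+tA)^j=\Phi_t\circ\partial^j\circ\Phi_t^{-1}$.
\end{proof}

We use bounded powers through formal power series in a central variable $\ep$, whose coefficients are $\C$-linear operators. The lowest coefficient of a nilpotent series is nilpotent.

\begin{lemma}\label{lem-R}
If $W$ has bounded powers, then the series
\[R_W=\sum_{i,j\ge0}\ep^{i+j}A\nabla^iA\nabla^j\]
is nilpotent.
\end{lemma}

\begin{proof}
Put $G=(1-\ep\nabla)^{-1}=\sum_j\ep^j\nabla^j$, so that $R_W=(AG)^2$. Then
\[\sum_{j\ge0}\ep^j(\nabla+tA)^j=(1-\ep\nabla-\ep tA)^{-1}=G\sum_{i\ge0}t^i\ep^i(AG)^i.\]
The left side has finite degree in $t$, so $(AG)^i=0$ for large $i$.
\end{proof}

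\subsection{Invariance under adjoint transforms}

\begin{theorem}[Theorem B, invariance]\label{thm-B}
Let $y$ be a Willmore surface with bounded powers, and let $\hat y$ be an adjoint transform of $y$. Then $\HH$ has bounded powers. If $\hat y$ is not constant, then it is a Willmore surface with bounded powers, and $y$ is an adjoint transform of $\hat y$.
\end{theorem}

The proof rests on one gauge transformation.

\begin{lemma}\label{lem-gauge}
Let $\hat y$ be an adjoint transform of a surface $y$. Then $\nabla F\in\K F$. Moreover, $V$ is harmonic if and only if $\HH$ is, and $V$ has bounded powers if and only if $\HH$ does.
\end{lemma}

\begin{proof}
Consider the blocks of $\partial$ with respect to $\E=\K F\oplus\HH\oplus\K\bar F\oplus V^\perp$. Six of the twelve off-diagonal blocks vanish:
\begin{itemize}
\item $F\to\bar F$ and $\bar F\to F$, because $F$ and $\bar F$ are null;
\item $\HH\to\bar F$ and $F\to\HH$, because $F$ is orthogonal to $B\HH=\Span\{F,\hat F\}$;
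\item $\bar F\to V^\perp$ and $V^\perp\to F$, because $\bar F\in L$ and so $A\bar F=0$.
\end{itemize}
In particular $\nabla F\in\K F$.

Let $g_t$ act as $t,1,t^{-1},1$ on the four summands. Conjugation by $g_t$ fixes the diagonal blocks. The remaining blocks acquire the following factors:
\[
\begin{array}{l|ccc}
&\HH\to F,\ \bar F\to\HH&F\to V^\perp,\ V^\perp\to\bar F&\HH\to V^\perp,\ V^\perp\to\HH\\ \hline
\text{in }\nabla+tA&1&t&t\\
\text{from }g_t(\cdot)g_t^{-1}&t&t^{-1}&1\\
\text{in }D+tB&t&1&t
\end{array}
\]
Therefore
\[D+tB=g_t(\nabla+tA)g_t^{-1},\]
which proves the assertion on bounded powers. For $|t|=1$ the map $g_t$ commutes with complex conjugation, so also $\bar D+t^{-1}\bar B=g_t(\nb+t^{-1}\bar A)g_t^{-1}$. The assertion on harmonicity now follows from \eqref{eq-curv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
By Lemma~\ref{lem-gauge}, $\HH$ is harmonic and has bounded powers. Suppose that $\hat F\ne0$. Harmonicity gives $\bar D\hat F=B\bar D\hat Y\in\K\hat F$, so $\bar\partial\hat F\in\K\hat F+\HH$. Since $\hat Y_z\in\hat F+\K\hat Y$, the conformal Gauss map $\hat V$ of $\hat y$ is contained in $\K\hat F+\HH+\K\overline{\hat F}$. It equals this space because it has dimension four.

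Hence $Y\in\hat V$. As $\la\hat F,F\ra=\la F,F\ra=0$, the surface $y$ is an adjoint transform of $\hat y$, with the same plane $\HH$. Lemma~\ref{lem-gauge}, applied to $\hat y$, shows that $\hat V$ is harmonic and has bounded powers.
\end{proof}

\section{The first return map of a Willmore surface}\label{sec-ret}

For a surface $y$ define
\[P_j=A\nabla^jA|_V:V\to L,\qquad r=\min\{j\ge0:P_j\ne0\}\in\{0,1,\dots,\infty\}.\]
Each $P_j$ vanishes on $L$, and
\begin{equation}\label{eq-P}
\la P_ju,v\ra=-\la\nabla^jAu,Av\ra\qquad(u,v\in V).
\end{equation}
When $r<\infty$ we call $P=P_r$ the \emph{first return map}.

\begin{theorem}[Theorem C, the first return map]\label{thm-C}
Let $y$ be a Willmore surface with bounded powers and isotropy order $k\le\infty$. Then $r=2k$. If $k<\infty$, there are $\mu,\lambda\in\K$, $\lambda\ne0$, such that $F=Y_z+\frac\mu2Y$ satisfies
\begin{equation}\label{eq-rank1}
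Pv=\lambda\la v,\bar F\ra\bar F\quad(v\in V),\qquad\nabla F\in\K F.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: the shape of $P$.} Suppose that $r<\infty$. By \eqref{eq-P}, $o_\nabla(Au,Av)\ge r$ for all $u,v\in V$. So \eqref{eq-ord} shows that $P$ is $\K$-linear and that
\begin{equation}\label{eq-sym}
\la Pu,v\ra=(-1)^r\la u,Pv\ra.
\end{equation}
Also $P$ commutes with $\nb$, since harmonicity and \eqref{eq-curv} give, on $V$,
\[[\nb,P]=\sum_{i+j=r-1}A\nabla^i[A,\bar A]\nabla^jA=\sum_{i+j=r-1}\big(P_i\bar A\nabla^jA-A\nabla^i\bar AP_j\big)=0.\]

The coefficients of $R_V$ preserve $L$. As $P_iL=0$ for all $i$,
\[R_V|_L=\sum_{i\ge r,\ j\ge1}\ep^{i+j}P_i\nabla^j=\ep^{r+1}P\nabla+O(\ep^{r+2}).\]
By Lemma~\ref{lem-R}, the endomorphism $P\nabla$ of the plane $L$ is nilpotent. Since $\nabla:L\to V/L$ is an isomorphism, the nonzero map $P:V/L\to L$ has rank one.

Its image is a $\nb$-invariant line in $L$. This line is not $\K Y$, because $\nb Y=Y_{\zb}$. So it is spanned by a vector $\bar F=Y_{\zb}+\frac{\bar\mu}2Y$, and $\nabla F\in\K F$ by conjugation. By \eqref{eq-sym}, $\ker P=V\cap\bar F^\perp$. This proves \eqref{eq-rank1}.

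\smallskip
\textbf{Step 2: $r=2k$.} Put $\kappa=AY_z$. By \eqref{eq-L}, $\nabla$ preserves $\bar L=\Span\{Y,Y_z\}$, so $Y_{zz}\equiv\kappa$ modulo $\bar L$. For $i<r$ we have $A\nabla^i\kappa=0$, that is, $\partial\nabla^i\kappa=\nabla^{i+1}\kappa$. By induction, for every finite $j\le r$,
\[u:=\partial^{j+2}Y\equiv\nabla^j\kappa\mod\Span\{Y,Y_z,\kappa,\dots,\nabla^{j-1}\kappa\}.\]
Thus $u$ is orthogonal to $Y$ and $Y_z$. Differentiating these relations and using \eqref{eq-P}, we find
\[\la\partial^{j+4}Y,Y\ra=\la u,Y_{zz}\ra=\la u,\kappa\ra=\la\nabla^j\kappa,\kappa\ra=-\la P_jY_z,Y_z\ra.\]
This vanishes for $j<r$. For $j=r<\infty$ it equals $-\lambda\la Y_z,Y_{\zb}\ra^2\ne0$. Since $o_\partial(Y,Y)\ge4$ by conformality, we conclude that $o_\partial(Y,Y)=r+4$.
\end{proof}

\section{Totally isotropic Willmore $2$-spheres and their twistor lifts}\label{sec-tw}

The twistor bundle $\mathcal TS^{2\tilde n}$ consists of the positively oriented orthogonal complex structures on the tangent spaces of $S^{2\tilde n}$. We identify each with its $i$-eigenspace. A lift of a conformal immersion $y$ to $\mathcal TS^{2\tilde n}$ is then a positively oriented maximal isotropic subbundle $\I\subset y^*TS^{2\tilde n}\otimes\C$. The lift is holomorphic, and is called a \emph{twistor curve}, when
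\begin{equation}\label{eq-tw}
y_z\in\I,\qquad\nu_z\in\I\quad\text{for all local sections $\nu$ of $\I$};
\end{equation}
see \cite{BR}. In that case $\I=\C y_z\oplus\I_2$, where $\I_2$ lies in the complexified normal bundle of $y$. Following \cite{MPW}, the curve is \emph{normal-horizontal} if
\begin{equation}\label{eq-nh}
\nu_{\zb}\in\I_2+\C y_z+\C y_{\zb}\quad\text{for all local sections $\nu$ of $\I_2$}.
\end{equation}

\begin{theorem}\label{thm-tw}
A totally isotropic Willmore immersion $y:S^2\to S^n$ is as in case (1) of Theorem~\ref{thm-main}.
\end{theorem}

\begin{proof}
\textbf{Step 1: an isotropic subspace.} By Theorems~\ref{thm-A} and~\ref{thm-C}, all $P_j$ vanish. So $A$ vanishes on the $\nabla$-invariant subspace
\[\Pi=\sum_{j\ge0}\nabla^jAV\subset V^\perp.\]
Hence $AV\subset\Pi^\perp$. As $\Pi^\perp$ is also $\nabla$-invariant, $\Pi\subset\Pi^\perp$.

By harmonicity, $\nb AV\subset AV$. If $\xi$ and $\nb\xi$ lie in $\Pi$, then so does $\nb\nabla\xi=\nabla\nb\xi+A\bar A\xi$, by \eqref{eq-curv}. By induction, $\Pi$ is $\nb$-invariant.

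\smallskip
\textbf{Step 2: extension to $S^2$.} Let $\Gamma$ be the set of elements of $\Pi$ that are real analytic on all of $S^2$, and put $\Pi_p=\{\xi(p):\xi\in\Gamma\}$ for $p\in S^2$. Clearing denominators shows that $\Gamma$ spans $\Pi$. By Step~1, $\Gamma$ is closed under covariant differentiation in the bundle $V^\perp$ along any real analytic vector field, in particular along infinitesimal rotations of $S^2$.

Let $\sigma$ be a parallel section of $V^\perp$ along a great circle arc starting at $p$, with $\sigma(p)\perp\Pi_p$. For $\xi\in\Gamma$, all derivatives of the analytic function $\la\xi,\sigma\ra$ vanish at $p$, so this function is zero. Thus parallel transport along great circles preserves the orthogonal complements of the spaces $\Pi_p$, and hence the spaces themselves. So they form a parallel isotropic subbundle of $V^\perp$ over all of $S^2$. We denote it again by $\Pi$. It contains the image of $A|_V$.

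\smallskip
\textbf{Step 3: the lift.} Since $V^\perp$ is spacelike, $\Pi\cap\bar\Pi=0$. The real bundle $V\oplus\Pi\oplus\bar\Pi$ is invariant under $\partial$ and $\bar\partial$. It is therefore a constant Lorentzian subspace of dimension $2\tilde n+2$, where $\tilde n=\operatorname{rank}\Pi+1$. After a M\"obius transformation it defines a great sphere $S^{2\tilde n}$ containing $y$. So we may assume that $n=2\tilde n$ and $V^\perp=\Pi\oplus\bar\Pi$.

Take $Y=(1,y)$. Each $\xi\in V^\perp$ is uniquely of the form $(0,\nu)+hY$, with $\nu$ normal to the surface in $S^n$. The map $\xi\mapsto\nu$ is an isometry onto the complexified normal bundle. It satisfies $\la\dd\xi,\xi'\ra=\la\dd\nu,\nu'\ra$, and it sends $AY_z$ to the normal part of $y_{zz}$. So $\Pi$ corresponds to a parallel maximal isotropic subbundle $\I_2$ of the normal bundle, which contains the normal part of $y_{zz}$.

Put $\I=\C y_z\oplus\I_2$, and orient $S^{2\tilde n}$ so that $\I$ is positive. By conformality, $y_{zz}\in\I$. Let $\nu$ be a local section of $\I_2$. Then $\dd\nu\perp y$, and the normal part of $\dd\nu$ lies in $\I_2$. This gives \eqref{eq-nh}. Finally $\la\nu_z,y_z\ra=-\la\nu,y_{zz}\ra=0$, so $\nu_z$ has no $y_{\zb}$-component. This gives \eqref{eq-tw}.
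\end{proof}

\section{Strictly $k$-isotropic Willmore $2$-spheres}\label{sec-class}

Cases (2) and (3) of Theorem~\ref{thm-main} are contained in the following statement.

\begin{theorem}\label{thm-seq}
Let $y^k:S^2\to S^n$ be a strictly $k$-isotropic Willmore immersion. Then there are an integer $m$ with $k\le m\le(n-3)/2$ and Willmore surfaces $y^{k+1},\dots,y^m$ with the following properties.
\begin{enumerate}
\item Each $y^j$ is strictly $j$-isotropic, and consecutive surfaces are adjoint transforms of each other.
\item A stereographic projection takes $y^m$ to a branched minimal surface $x=\re\phi$, where $\phi$ is a $\C^n$-valued rational function with $\la\phi_z,\phi_z\ra=0$.
\item If $m=k$, then $x$ is unbranched, and its ends are embedded and planar.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm-A} starts an induction, and Theorem~\ref{thm-D} below is its inductive step. The induction stops because of \eqref{eq-bound}, and it can only stop at a constant adjoint transform. That constant is the point at infinity of $\R^n$.

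\begin{remark}
For even $n$, the bound on $m$ agrees with the bound $m\le[n/2]-2$ in the abstract of \cite{MPW}. For odd $n$ it is larger by one. The larger value is attained by Bryant's spheres in $S^3$ \cite{Bryant} and by the examples in $S^5$ of \cite{MWW}.
\end{remark}

\section{Construction of the adjoint sequence}\label{sec-seq}

\begin{theorem}[Theorem D, the inductive step]\label{thm-D}
A strictly $k$-isotropic Willmore surface with bounded powers has an adjoint transform which is either constant, or a strictly $(k+1)$-isotropic Willmore surface with bounded powers.
\end{theorem}

\subsection{Three orders of an adjoint pair}

For an adjoint transform $\hat y$ of a surface $y$, put
\[a=o_D(F,F),\qquad\hat a=o_D(\hat F,\hat F),\qquad c=o_D(F,\hat F).\]
Let $P_j$ and $r$ belong to $y$, as in Section~\ref{sec-ret}.

\begin{lemma}\label{lem-orders}\
\begin{enumerate}
\item $o_\partial(Y,Y)=a+2$ and $o_\partial(\hat Y,\hat Y)=\hat a+2$.
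\item $\hat a\ge r$.
\item If $r<\infty$ and $\hat Y\perp P_rV$, then $c\ge r+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq-H}, $\partial D^iF\in D^{i+1}F+\K Y$ for $i<a$. By induction, for every finite $j\le a$,
\[u:=\partial^{j+1}Y\equiv D^jF\mod\Span\{Y,F,\dots,D^{j-1}F\}.\]
So $u\perp Y$, and $\la\partial^{j+2}Y,Y\ra=-\la u,Y_z\ra=-\la D^jF,F\ra$. This proves the first equality. The second is proved in the same way, as \eqref{eq-H} is symmetric in $Y$ and $\hat Y$.

(2), (3) Put
\[Z_j=\K F+\sum_{0\le i<j}\nabla^iAV.\]
Then $F\in Z_0$, and $\hat F\in Z_1$ by \eqref{eq-Fhat}. By Lemma~\ref{lem-gauge}, $DF\in\K F+AF\subset Z_1$. For $i<r$ and $\xi\in\nabla^iAV$ we have $A\xi=0$, so $\partial\xi=\nabla\xi\in V^\perp\subset\HH^\perp$ and hence $D\xi=\nabla\xi$. Therefore
\[DZ_j\subset Z_{j+1}\qquad(j\le r).\]
Next, $\la F,\hat F\ra=0$, and \eqref{eq-Fhat} and \eqref{eq-P} give
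\[\la\nabla^iAv,\hat F\ra=-\la P_iv,\hat Y\ra\qquad(v\in V).\]
So $\hat F\perp Z_j$ for $j\le r$. Since $D^j\hat F\in Z_{j+1}$ for $j<r$, this proves (2). Under the hypothesis of (3) we even have $\hat F\perp Z_{r+1}$. Since $D^jF\in Z_{r+1}$ for $j\le r+1$, this proves (3).
\end{proof}

\subsection{The inductive step}

\begin{proof}[Proof of Theorem \ref{thm-D}]
\textbf{Step 1: the transform.} Let $F$ be given by Theorem~\ref{thm-C}. The space $\HH=V\cap\{F,\bar F\}^\perp$ is a real nondegenerate plane containing $Y$. Let $\hat Y$ be its unique null vector with $\la Y,\hat Y\ra=-1$; it is real by uniqueness. Then $BY=F$, in agreement with Section~\ref{ss-adj}.

By \eqref{eq-rank1}, $\la\hat F,F\ra=-\la\hat Y,\nabla F\ra=0$, and $\hat Y\perp P_jV$ for all $j\le r$. So \eqref{eq-Fhat} and \eqref{eq-P} give $\la\hat F,\hat F\ra=-\la P_0\hat Y,\hat Y\ra=0$. Thus $\hat y=[\hat Y]$ is an adjoint transform of $y$. Since $r=2k$, Lemma~\ref{lem-orders} gives
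\begin{equation}\label{eq-ca}
c\ge a=2k+2.
\end{equation}

\smallskip
\textbf{Step 2: $\hat a>a$.} By Theorem~\ref{thm-B} and Lemma~\ref{lem-R}, the series $R=\sum\ep^{i+j}BD^iBD^j$ is nilpotent on $\HH$. For $f\in\K$ write $D^j(fY)=f_jY$ and $D^j(f\hat Y)=\hat f_j\hat Y$, so that $f_0=\hat f_0=f$. By \eqref{eq-H},
\begin{align*}
R(fY)&=\sum_{i,j}\ep^{i+j}\big(\la D^i(f_jF),\hat F\ra Y+\la D^i(f_jF),F\ra\hat Y\big),\\
R(f\hat Y)&=\sum_{i,j}\ep^{i+j}\big(\la D^i(\hat f_j\hat F),\hat F\ra Y+\la D^i(\hat f_j\hat F),F\ra\hat Y\big).
\end{align*}
By \eqref{eq-ord}, the diagonal entries of $R$ are $O(\ep^c)$, and the off-diagonal entries have orders $a$ and $\hat a$.

Suppose that $\hat a\le a$. Both numbers are even, so $b=(a+\hat a)/2$ is an integer, and $b\le a\le c$ by \eqref{eq-ca}. Pass to the basis $Y,\ \ep^{a-b}\hat Y$, which conjugates $R$ by $\operatorname{diag}(1,\ep^{a-b})$. In this basis \eqref{eq-ord} gives
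\[R=\ep^b\begin{pmatrix}\gamma&\hat\alpha\\ \alpha&(-1)^b\gamma\end{pmatrix}+O(\ep^{b+1}),\]
where
\[\alpha=\la D^aF,F\ra\ne0,\qquad\hat\alpha=\la D^{\hat a}\hat F,\hat F\ra\ne0,\qquad\gamma=\la D^bF,\hat F\ra.\]
The displayed matrix has entries in $\K$ and is nilpotent. Its determinant vanishes, so $\gamma\ne0$. Hence $c\le b$, and so $b=a$ is even. But then its trace is $2\gamma\ne0$, a contradiction. Therefore $\hat a>a$.

\smallskip
\textbf{Step 3: the isotropy order.} Suppose that $\hat y$ is not constant. By Theorem~\ref{thm-B}, it is a Willmore surface with bounded powers, and $y$ is an adjoint transform of it. Let $\hat k\le\infty$ be its isotropy order. Lemma~\ref{lem-orders}(1) gives $\hat a=2\hat k+2$, so $\hat k\ge k+1$ by Step~2.

Now apply Theorem~\ref{thm-C} to $\hat y$, and Lemma~\ref{lem-orders}(2) with the two surfaces interchanged. This gives $2k+2=a\ge2\hat k$. Hence $\hat k=k+1$.
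\end{proof}

\subsection{Proofs of Theorem \ref{thm-seq} and Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-seq}]
(1) By Theorem~\ref{thm-A}, $y^k$ has bounded powers. Apply Theorem~\ref{thm-D} repeatedly. By \eqref{eq-bound}, we reach a strictly $m$-isotropic surface $y^m$, with $2m+3\le n$, which has a constant adjoint transform $[e]$. Consecutive surfaces are adjoint transforms of each other by Theorem~\ref{thm-B}.

(2) Choose a constant null vector $e'$ with $\la e,e'\ra=-1$, and identify $\R^n$ with $\{e,e'\}^\perp$. Then $y^m$ has the lift
\[Y=e'+x+\tfrac12\la x,x\ra e,\]
where $x\in\K^n$ is its stereographic projection from $[e]$. Since $e\in V$, the three-dimensional space $V\cap e^\perp$ has the basis $e,Y_z,Y_{\zb}$. It also contains $Y_{z\zb}$, so $x_{z\zb}\in\Span\{x_z,x_{\zb}\}$. By conformality, $x_{z\zb}$ is orthogonal to this nondegenerate plane. Hence $x_{z\zb}=0$, and $x$ is minimal.

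Let $\zeta$ be a holomorphic coordinate centered at any point of $S^2$. Near that point $x=X(\zeta,\bar\zeta)$, where $X(\zeta,\omega)$ is a quotient of holomorphic functions on a bidisc and $X_{\zeta\omega}=0$. If the denominator does not vanish at $(\zeta_0,\omega_0)$, then
\[X(\zeta,\omega)=X(\zeta,\omega_0)+X(\zeta_0,\omega)-X(\zeta_0,\omega_0)\]
near $(\zeta_0,\omega_0)$, and hence on the whole bidisc. So $x_z\,\dd z$ is locally the differential of a meromorphic function. It is thus a meromorphic form on $S^2$ without residues, and $2x_z=\phi_z$ with $\phi$ rational. The element $x-\re\phi$ of $\K^n$ has zero derivatives, so it is a constant, which we absorb into $\phi$.

(3) If $m=k$, then $y^m$ is an immersion of all of $S^2$, so $x$ is unbranched. Its ends are the poles of $\phi$. At a pole, $\phi=v\zeta^{-l}+O(|\zeta|^{1-l})$ with $v\ne0$ and $\la v,v\ra=0$. So $|x|$ is comparable to $|\zeta|^{-l}$, and the inverted surface $x/|x|^2$ vanishes to order exactly $l$ at $\zeta=0$. The inverted surface is $y^m$ in another stereographic chart, so it is immersed there, and $l=1$. Thus $x=\re(v/\zeta)+\mathrm{const}+O(|\zeta|)$, which is an embedded planar end.
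\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $y$ is totally isotropic, Theorem~\ref{thm-tw} gives case (1). Otherwise $y$ is strictly $k$-isotropic for some $k$, and Theorem~\ref{thm-seq} applies. If $m=k$, we are in case (2). If $m>k$, reading the sequence backwards from $y^m$ gives case (3).
\end{proof}

\begin{remark}\
\begin{enumerate}
\item Suppose that $y$ is strictly $k$-isotropic and S-Willmore, so that $A|_V$ has rank one. Then $\ker A|_V=\ker P$ contains $\hat Y$, and $\hat F=\rho F$. The inequality $\hat a>a$ forces $\rho=0$, so $m=k$. This recovers the theorems of Bryant \cite{Bryant} and Ejiri \cite{Ejiri} for such spheres.
\item The proofs of Theorems B, C and D remain valid when $S^2$ is replaced by a disc in the definition of $\K$. So a Willmore disc with bounded powers is either totally isotropic, or is obtained on an open dense set from a minimal surface in $\R^n$ by finitely many adjoint transforms.
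\end{enumerate}
\end{remark}

\end{document}
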